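\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kup}{Z_{\mathrm{Kup}}}
\newcommand{\HKR}{Z_{\mathrm{HKR}}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{On the Kuperberg and Hennings Invariants\\ of Framed Three Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kuperberg invariant of a closed framed $3$-manifold equals the framed Hennings-Kauffman-Radford invariant of the Drinfeld double, for every framing and every finite dimensional Hopf algebra over any field. This settles the conjecture of Kuperberg and Kerler in the general form proposed by Sawin. Chang and Cui had obtained the equality for Hopf algebras whose double is ribbon and for specially constructed framings. As a consequence, the Kuperberg invariant of every framed $3$-manifold is a gauge invariant of Hopf algebras, which answers a question of Chang, Ng and Wang. The main step is to determine the spin structure and the Hirzebruch defect of a framing drawn on a Heegaard diagram whose upper circles form an even surgery link.
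\end{abstract}

\section{Introduction}

Finite dimensional Hopf algebras give rise to two classical invariants of $3$-manifolds. The Kuperberg invariant $\Kup(X,b;H)$ \cite{Kup} is computed from a Heegaard diagram. It is defined for every finite dimensional Hopf algebra $H$ and depends on a framing $b$ of $X$. The Hennings-Kauffman-Radford invariant $\HKR$ \cite{Hen,KR95} is computed from a surgery link and needs a unimodular ribbon Hopf algebra. Kuperberg \cite{Kup} and Kerler \cite{Ker} expected that $\Kup$ for $H$ agrees with $\HKR$ for the Drinfeld double $D(H)$. For semisimple $H$ over $\mathbb C$ this follows from the comparison of the Turaev-Viro and Reshetikhin-Turaev invariants \cite{BW,Ker,TV}.

In general $D(H)$ is not ribbon; Sweedler's four dimensional algebra is already an example \cite{KR93}. Sawin \cite{Saw} observed that the link evaluation $\br{L}_{D(H)}$ underlying $\HKR$ needs no ribbon element when $L$ is \emph{even}, that is, when all its framings are even. He obtained in this way an invariant of framed $3$-manifolds, and conjectured that it is Kuperberg's invariant for every $H$.

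The closest earlier result is due to Chang and Cui \cite{CC}. They assume that $H$ is \emph{double balanced}, meaning that $D(H)$ is ribbon, and show that every $X$ has some framing and some $2$-framing for which the two invariants agree. They ask whether the equality holds for all framings, and whether the $2$-framing can be taken to be the one induced by the framing. More recently, Bridges, Cui and Geer \cite{BCG}, extending work of Reina, compared the chromatic and renormalized Reshetikhin-Turaev invariants. Their setting is unimodular and pivotal, and involves no framings.

We prove the conjecture without any hypothesis on $H$ or $b$. Let $q$ be the root of unity obtained by pairing the distinguished group-like elements of $H$ and $H^*$. Let $h(b)$ be the Hirzebruch defect of $b$, and let $h_0$ be the defect of the framing of $\Sph^3$ at which $\Kup$ is normalized to be $1$. For a link $L$ with $|L|$ components and signature $\sigma(L)$, put
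\begin{equation}\label{eq:N}
N(L,b)=\tfrac14\bigl(h(b)-h_0+3\sigma(L)+2|L|\bigr).
\end{equation}
All $3$-manifolds below are closed, connected and oriented.

\begin{theorem}\label{thm:A}
Let $H$ be a finite dimensional Hopf algebra over any field and let $b$ be any framing of a $3$-manifold $X$. Let $L$ be an even surgery link for $X$ which induces the same spin structure as $b$ (such links always exist). Then $N(L,b)$ is an integer and
\begin{equation}\label{eq:main}
\Kup(X,b;H)=q^{N(L,b)}\,\br{L}_{D(H)}.
\end{equation}
\end{theorem}

The right side is Sawin's invariant with its framing correction made explicit. In the ribbon case we obtain answers to both questions of \cite{CC}.

\begin{theorem}\label{thm:B}
Let $H$ be double balanced, and let $\tau$ be the fourth root of $q$ determined by the ribbon structure of $D(H)$. For every framing $b$ of $X$, with induced $2$-framing $2b$,
\[
\Kup(X,b;H)=\tau^{h(b)-h_0}\,\HKR(X;D(H))=\tau^{-h_0}\,\HKR(X,2b;D(H)).
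\]
\end{theorem}

Two Hopf algebras are \emph{gauge equivalent} if their representation categories are tensor equivalent. Chang, Ng and Wang \cite[Question 1.1]{CNW} asked whether $\Kup(X,b;H)$ is always a gauge invariant. They proved this for manifolds of genus one and for a family of genus two, and Chang, Wang and Zhai \cite{CWZ} treated the Weeks manifold and a framed $3$-torus. The answer is affirmative in general.

\begin{theorem}\label{thm:C}
If $H$ and $K$ are gauge equivalent, then $\Kup(X,b;K)=\Kup(X,b;H)$ for all $(X,b)$. If we only assume that $\Rep D(H)$ and $\Rep D(K)$ are equivalent as braided tensor categories, then there is a scalar $\kappa$ with $\kappa^{24}=1$ such that, for all $(X,b)$ and $L$ as in Theorem \ref{thm:A},
\[
\Kup(X,b;K)=\kappa^{\,|L|-2N(L,b)}\,\Kup(X,b;H).
\]
\end{theorem}

The second main theorem of \cite{CC}, which gives the next identity for special framings, also extends to all framings. A version without a ribbon element is proved in Section \ref{sec:fact}.

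\begin{theorem}\label{thm:D}
If $H$ is factorizable and ribbon, then $\Kup(X,b;H)=\HKR(X\#\overline X;H)$ for every framing $b$ of $X$.
\end{theorem}

The Heegaard diagram we use, the vector field on it, and the matching of the two tensor contractions are adapted from \cite{CC}, which builds on \cite{BP,CW}. The use of diagrams of winding number one comes from \cite{Saw}. What we add is a way to produce such a diagram for each spin structure, and an identification of the framing it carries. For the latter we draw a third family of circles compatible with the same vector fields. This shows that the Hirzebruch defect is given by a local formula with two unknown constants, and the Taft algebras together with the $K3$ surface then determine the constants.

One question is left open. The second part of Theorem \ref{thm:C} applies to Morita equivalent representation categories, and we do not decide whether $\kappa=1$ for all of these.

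Section \ref{sec:hopf} fixes the notation for Hopf algebras and Section \ref{sec:inv} recalls the two invariants. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main1}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:main2}.

\section{Hopf Algebras}\label{sec:hopf}

All Hopf algebras are finite dimensional over a field $\Bbbk$. For the standard facts in this section see \cite{Rad} and \cite[\S2]{CC}. We write $f\rightharpoonup x=x_{(1)}f(x_{(2)})$ and $x\leftharpoonup f=f(x_{(1)})x_{(2)}$ for $x\in H$ and $f\in H^*$.

\subsection{Integrals}

Choose right integrals $e_R\in H$ and $\mu_R\in H^*$ with $\mu_R(e_R)=1$. The distinguished group-like elements $a\in H$ and $\chi\in H^*$ are defined by $\mu_R\rightharpoonup x=\mu_R(x)a$ and $xe_R=\chi(x)e_R$. Set $q=\chi(a)$, and for $n\in\Z$ set
\[
e_{n-\frac12}=\chi^n\rightharpoonup e_R,\qquad \mu_{n-\frac12}(x)=\mu_R(xa^n).
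\]
Then $e_L=e_{1/2}$ and $\mu_L=\mu_{1/2}$ are left integrals, $e_Lx=\chi^{-1}(x)e_L$, and
\begin{equation}\label{eq:int}
\begin{gathered}
\mu_R(e_L)=\mu_L(e_R)=1,\qquad \mu_L(e_L)=q^{-1},\\
S(e_L)=e_R,\qquad S(e_R)=qe_L,\qquad \mu_R\circ S=q\mu_L.
\end{gathered}
\end{equation}
In particular $S^2(e_L)=qe_L$. We also put $T(x)=a^{-1}S^2(x)a$.

If $H$ is unimodular, that is $\chi=\epsilon$, then $q=1$. In this case $e=e_L=e_R$ and $\mu=\mu_R$ satisfy
\begin{equation}\label{eq:unimod}
\mu(xy)=\mu(S^2(y)x),\qquad ye_{(1)}\otimes e_{(2)}=e_{(1)}\otimes S^{-1}(y)e_{(2)}.
\end{equation}

\subsection{Ribbon Extensions}\label{sec:ext}

Let $(A,R)$ be quasitriangular, with $R=\sum s_i\otimes t_i$. Then $(S\otimes S)R=R$ and $R^{-1}=(S\otimes\id)R$. The Drinfeld element $u=\sum S(t_i)s_i$ implements $S^2$ by conjugation, and $u^{-1}=\sum t_iS^2(s_i)$. A ribbon element is a central element $v$ with $v^2=uS(u)$, $S(v)=v$, $\epsilon(v)=1$ and $\Delta(v)=(v\otimes v)(R_{21}R)^{-1}$. It determines a group-like element $G=uv^{-1}$.

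Adjoining such a $v$ formally gives a ribbon Hopf algebra $\widetilde A=A\oplus AG$ \cite{RT}. If $\Lambda$ is a two-sided integral of $A$, then $\Lambda(1+G)=\Lambda(1+v^{-1})$ is a two-sided integral of $\widetilde A$. Since $AG$ is a subcoalgebra, a right integral $\mu$ of $A^*$, extended by zero on $AG$, is a right integral $\widetilde\mu$ of $\widetilde A^*$.

\subsection{The Quantum Double}

The double $D(H)$ is the coalgebra $H^{*\mathrm{cop}}\otimes H$. It contains $H^{*\mathrm{cop}}$ and $H$ as Hopf subalgebras, we write $fx$ for $f\otimes x$, and
\begin{equation}\label{eq:comm}
xf=f\bigl(S^{-1}(x_{(3)})\,?\,x_{(1)}\bigr)\,x_{(2)},\qquad R=\sum_l x_l\otimes f^l .
\end{equation}
Here $?$ marks the argument of a functional, and $\{x_l\}$, $\{f^l\}$ are dual bases. The double is factorizable and unimodular. We use the right integral of $D(H)^*$ and the two-sided integral of $D(H)$ given by
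\begin{equation}\label{eq:muD}
\mu^D(fx)=f(e_L)\,\mu_R(x),\qquad \Lambda_H=\mu_Le_R .
\end{equation}
Neither changes when $e_R$ is rescaled, and $\mu^D(\Lambda_H)=q^{-1}$.

By \cite{KR93}, $D(H)$ is ribbon exactly when there are group-like elements $r\in H$ and $\rho\in H^*$ with
\[
r^2=a,\qquad \rho^2=\chi,\qquad S^2(x)=r(\rho^{-1}\rightharpoonup x\leftharpoonup\rho)r^{-1}.
\]
In that case $H$ is called double balanced, $G=\rho^{-1}r$, and $\tau=\rho(r)$ satisfies $\tau^4=q$. For odd $n\geq 3$, the complex Taft algebra of dimension $n^2$ is double balanced \cite{KR93}, and its $q$ is a primitive $n$-th root of unity.

The second part of the next lemma is stated in \cite{CC}. We include a proof because the exponents are essential below.

\begin{lemma}\label{lem:values}
For every $H$ we have $(\mu^D\otimes\mu^D)(R_{21}R)=q^{-1}$. If $H$ is double balanced, then $\mu^D(v)=\tau^{-5}$ and $\mu^D(v^{-1})=\tau$.
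\end{lemma}

\begin{proof}
By \eqref{eq:unimod} applied to $D(H)$,
\[
\sum_{k,l}\mu^D(f^kx_l)\,\mu^D(x_kf^l)=\sum_{k,l}\mu^D(f^kx_l)\,\mu^D(f^lS^{-2}(x_k))=\mu_R(e_L)\,\mu_R(S^{-2}e_L)=q^{-1}.
\]
For group-like $\eta\in H^*$ and $g\in H$, the maps $\eta\rightharpoonup$ and $\leftharpoonup\eta$ are algebra automorphisms which multiply $g$ by $\eta(g)$. Hence
\[
\mu_R\bigl((\eta\rightharpoonup e_R)g\bigr)=\eta(g)^{-1},\qquad
\mu_R\bigl((e_L\leftharpoonup\eta)g\bigr)=\eta(a)\,\eta(g)^{-1}\chi(g)^{-1}.
\]
In $D(H)$ we have $u=\sum f^lS^{-1}(x_l)$ and $u^{-1}=\sum f^lS^2(x_l)$. Since $u$ commutes with group-like elements, $v=\rho ur^{-1}$ and $v^{-1}=\rho^{-1}u^{-1}r$. Therefore
\begin{align*}
\mu^D(v)&=\mu_R\bigl(S^{-1}(e_L\leftharpoonup\rho)\,r^{-1}\bigr)=q^{-1}\mu_R\bigl((\rho^{-1}\rightharpoonup e_R)r^{-1}\bigr)=q^{-1}\tau^{-1},\\
\mu^D(v^{-1})&=\mu_R\bigl(S^{2}(e_L\leftharpoonup\rho^{-1})\,r\bigr)=q\,\mu_R\bigl((e_L\leftharpoonup\rho^{-1})r\bigr)=q\,\tau^{-3}.\qedhere
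\end{align*}
\end{proof}

\section{Invariants from Hopf Algebras}\label{sec:inv}

Angles are measured counterclockwise, in units of a full turn.

\subsection{Framings and Even Links}\label{sec:fr}

A framing $b$ of $X$ is a homotopy class of oriented trivializations of $TX$. It induces a spin structure, and its Hirzebruch defect is
\[
h(b)=p_1(W,b)-3\sigma(W),
\]
where $W$ is any compact oriented $4$-manifold bounded by $X$ and $p_1(W,b)$ is the relative Pontrjagin number. The framings with a given spin structure are classified by $h$, whose values on them fill one residue class modulo $4$. Changing a framing inside a ball preserves the spin structure and changes $h$ by an amount depending only on the change made in that ball. See \cite[\S2]{KM}.

A framed link $L\subset\Sph^3$ defines a $4$-manifold $W_L$, obtained by attaching $2$-handles to the $4$-ball, with boundary $X_L$ and signature $\sigma(L)$. If $L$ is even, then $W_L$ has a unique spin structure, which restricts to a spin structure $s_L$ on $X_L$. Every spin $3$-manifold is of the form $(X_L,s_L)$ \cite{Kap}. Handle slides, and split union with the $0$-framed Hopf link, do not change $(X_L,s_L)$ or $\sigma(L)$. We will also use the \emph{Kummer link}, which describes the punctured $K3$ surface. It is an even link with $22$ components and signature $-16$, and surgery on it gives $\Sph^3$ \cite[Ch.~I]{Kir}.

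\subsection{The Kuperberg Invariant}\label{sec:kup}

We use the conventions of \cite{CC}, which are also those of \cite{CWZ}. Let $(\Sigma,\alpha,\beta)$ be a Heegaard diagram of $X$ of genus $g$, with oriented lower circles $\alpha_1,\dots,\alpha_g$ and upper circles $\beta_1,\dots,\beta_g$ crossing orthogonally. The unit normal $\vec n$ points into the upper handlebody, and the orientation of $\Sigma$ followed by $\vec n$ orients $X$. A framing is described by two pieces of data.

The first is a vector field $b_1$ on $\Sigma$. It has one saddle on each circle, called the base point of that circle, whose outgoing directions are tangent to the circle. Its only other zero is a point $\infty$ of index $2$, which lies on no circle.

The second is a function $\phi$ from the complement of the zeros to $\R/\Z$. After normalizing $b_1$, it defines the orthogonal field
\[
b_2=\cos(2\pi\phi)\,\vec n+\sin(2\pi\phi)\,b_1\times\vec n .
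\]
Near a lower (resp.\ upper) base point we take $\phi$ to be a constant plus (resp.\ minus) $\arg b_1$. This keeps $b_2$ continuous when $b_1$ is tilted there to $-\vec n$ (resp.\ $\vec n$). The curves $\phi=0$ are Kuperberg's twist fronts.

Travel along a circle $c$ from its base point. Let $\theta_c(p)$ be the rotation of the tangent of $c$ relative to $b_1$ up to the point $p$, and let $\phi_c(p)$ be the signed number of twist fronts crossed. Let $\theta_c$ be the total rotation on returning to the base point, and let $\phi_c$ be the total change of $\phi$. The diagram is \emph{admissible} if $\theta_c=\phi_c$ for all lower circles and $\theta_c=-\phi_c$ for all upper circles. For $p\in\alpha_i\cap\beta_j$ put
\[
\theta(p)=2\bigl(\theta_{\alpha_i}(p)-\theta_{\beta_j}(p)\bigr)+\half,\qquad \phi(p)=\phi_{\alpha_i}(p)-\phi_{\beta_j}(p).
\]
Let $\Delta_i$ be the iterated coproduct with one output for each crossing on $\alpha_i$, and $M_j$ the iterated product with one input for each crossing on $\beta_j$. In both cases the crossings are ordered from the base point. Then
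\begin{equation}\label{eq:kup}
\Kup=\Bigl(\bigotimes_j\mu_{-\theta_{\beta_j}}\circ M_j\Bigr)\Bigl(\bigotimes_pS^{\theta(p)}T^{\phi(p)}\Bigr)\Bigl(\bigotimes_i\Delta_i(e_{\theta_{\alpha_i}})\Bigr).
\end{equation}

An admissible diagram determines a framing of $X$ \cite[\S2.2]{Kup}. The field $b_1$ is tilted at each base point towards the disk bounded by its circle, continued over that disk as a fan, and then continued over the two remaining balls. Fields which are nowhere opposite are joined by interpolation.

We use this extension in the following form (compare the combings of \cite{Les}). On each handlebody choose a gradient-like field $\xi$ which points outward along $\Sigma$ and has one source and $g$ saddles, the unstable disks of the saddles being the disks bounded by the circles. Consider the $g+1$ flow lines of $\xi$ which end at the base points of these circles or at $\infty$.
\begin{itemize}
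\item[(E1)] Near each of these flow lines, $b_1$ is given by a fixed local model. Elsewhere in the handlebody, $b_1$ is nowhere opposite to $\xi$.
\end{itemize}
The unit vectors not opposite to a given one form a contractible set, so (E1) determines $b_1$ up to homotopy. The field $b_2$ is a section of the circle bundle orthogonal to $b_1$, and admissibility says that it extends over the disks. Obstruction theory gives the rest.
\begin{itemize}
\item[(E2)] A section given on the boundary of a ball extends over the ball. A section given on the boundary of a handlebody extends if it extends over a system of meridian disks. Over a disk, a ball or a handlebody, the extension is unique up to homotopy relative to the boundary.
\end{itemize}

\begin{theorem}[Kuperberg \cite{Kup}]\label{thm:kup}
Every framing $b$ of $X$ is carried by an admissible diagram, and the scalar \eqref{eq:kup} depends only on $H$ and on the framed manifold $(X,b)$.
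\end{theorem}

We fix the local model at $\infty$ once and for all. Let $b_\emptyset$ be the framing of $\Sph^3$ carried by the diagram of genus zero, and put $h_0=h(b_\emptyset)$. A different model shifts the defects of the framings carried by all diagrams by the same constant. Our formulas are written in terms of $h_0$ and hold for any choice.

\subsection{The Hennings-Kauffman-Radford Invariant}\label{sec:hkr}

Let $(A,R,v)$ be a unimodular ribbon Hopf algebra and $\mu$ a nonzero right integral of $A^*$. Take an oriented diagram of a framed link $L$, with the blackboard framing and orthogonal crossings. On each component $K_i$ choose a base point and, starting there, a continuous real lift $\vartheta$ of the direction of the tangent. The total change of $\vartheta$ is the winding number $w_i$. At a crossing $p$ put
\begin{equation}\label{eq:k}
k(p)=2\bigl(\vartheta_{\rm under}(p)-\vartheta_{\rm over}(p)\bigr)+\half\in\Z .
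\end{equation}
Place the first tensor factor of $(S^{k(p)}\otimes\id)R$ on the over-strand and the second on the under-strand. Let $y_i$ be the product of the elements on $K_i$, read from the base point, and define
\begin{equation}\label{eq:bracket}
\br L_{A,\mu}=\sum\prod_i\mu\bigl(y_iG^{1-w_i}\bigr).
\end{equation}
Because $(S\otimes S)R=R$, this is the rule of \cite{KR95} as stated in \cite[\S3.2]{CC}.

By \cite{Hen,KR95}, $\br L_{A,\mu}$ is an invariant of unoriented framed links. It is multiplicative under split union, is unchanged by handle slides, and equals $\mu(v^{\pm1})$ on the $\pm1$-framed unknot. Suppose that $\mu(v)\mu(v^{-1})\neq0$, which holds when $A$ is factorizable (see \cite[\S3.2]{CC}), and let $\omega^2=\mu(v)/\mu(v^{-1})$. Then
\[
\HKR(X_L;A)=(\mu(v)/\omega)^{-|L|}\,\omega^{-\sigma(L)}\br L_{A,\mu}
\]
is an invariant of $X_L$, equal to $1$ on $\Sph^3$.

Now let $A$ be only unimodular and quasitriangular. An even link has a diagram with all $w_i=1$, and for such a diagram \eqref{eq:bracket} does not involve $G$. This defines $\br L_{A,\mu}$ for even links, as in \cite{Saw}. It equals $\br L_{\widetilde A,\widetilde\mu}$, so it is again a multiplicative link invariant, unchanged by handle slides. We abbreviate $\br L_{D(H),\mu^D}$ to $\br L_{D(H)}$.

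The $0$-framed Hopf link is the counterclockwise closure of a two-strand braid with two negative crossings, at which $k(p)=0$. With Lemma \ref{lem:values} this gives
\begin{equation}\label{eq:hopf}
\br{\mathrm{Hopf}}_{A,\mu}=(\mu\otimes\mu)(R_{21}R),\qquad \br{\mathrm{Hopf}}_{D(H)}=q^{-1}.
\end{equation}
For double balanced $H$ we take $\omega=\tau^{-3}$, as in \cite{CC}. Then
\begin{equation}\label{eq:hkrD}
\HKR(X_L;D(H))=\tau^{2|L|+3\sigma(L)}\br L_{D(H)}.
\end{equation}
The refinement of \cite{CC} for a $2$-framing $\varphi$ is obtained by multiplying by $\tau^{\frac12p_1(2TW,\varphi)-3\sigma(W)}$. For the $2$-framing $2b=b\oplus b$ this factor is $\tau^{h(b)}$.

\section{Main Results I}\label{sec:main1}

This section proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:special} puts an even link in a special position. Section \ref{sec:diagram} builds an admissible Heegaard diagram from it and computes the Kuperberg invariant. Section \ref{sec:identify} identifies the framing carried by this diagram, and Section \ref{sec:proof} completes the proofs.

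\subsection{Special Link Diagrams}\label{sec:special}

\begin{definition}
A diagram of a link $K_1\cup\dots\cup K_g$ is \emph{special} if the following hold.
\begin{enumerate}
\item Each $K_i$ is the union of the segment $I_i=[0,1]\times\{i\}$, oriented to the right, and an embedded arc $B_i$. It is horizontal near the ends of $I_i$.
\item The arcs $B_i$ are pairwise disjoint. At every crossing, some $B_j$ passes orthogonally over the interior of some $I_i$.
\item Every component has winding number $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:special}
Every even link can be converted into a link with a special diagram by adding split $0$-framed Hopf links and performing handle slides.
\end{lemma}

\begin{proof}
Put $L$ in plat position, with $n\geq|L|$ maxima. We first reduce $n-|L|$ to zero.

If $n>|L|$, some component $K$ has two upward strands at the middle level. After inserting a braid and its inverse, we may assume that these strands are adjacent and cross there. Smoothing the crossing splits $K$ into two components $K'$ and $K''$ and creates no new maximum. The knot $K$ is the band sum of $K'$ and $K''$ along a half-twisted band.

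Let $Q$ be a thin disk which contains the core of the band, is transverse to the band, and meets the link only at the two ends of the core. Its boundary $C$ can be taken to have a single maximum. Indeed, if the two strands are the vertical lines through $(\pm\half,0,0)$, we may use $\{(x,\pm2xz,z):x^2+z^2\leq1\}$, scaled down in the last two coordinates. Give $C$ and $K''$ the framing $0$, and give $K'$ the framing of $K$ minus $2\operatorname{lk}(K',K'')$. The result is an even link $L'$ with $|L|+2$ components and $n+1$ maxima.

Slide $K'$ over $K''$ along the band. This recreates $K$ with its original framing, disjoint from $Q$, and $C$ becomes a $0$-framed meridian of $K''$. By sliding over $C$ we can unlink $K''$ from the other components, unknot it, and make its even framing zero \cite[\S5.1]{GS}. Thus $L'$ is related by handle slides to the split union of $L$ and a Hopf link. Since $n-|L|$ has dropped by one, induction brings us to the case $n=|L|$.

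In that case the middle plane cuts the link into two trivial tangles, and each component consists of one lower and one upper arc. Push both tangles onto the plane and straighten the lower arcs. This gives a diagram satisfying (1) and (2), up to framing.

Finally, we may let $B_i$ spiral once around either end of $I_i$, crossing over $I_i$ once. At the right end this changes the pair (writhe, winding number) by $\pm(1,1)$, and at the left end by $\pm(-1,1)$. In any knot diagram the sum of the writhe and the winding number is odd. So we can make the winding number $1$ and the writhe any prescribed even number.
\end{proof}

\subsection{A Framed Heegaard Diagram and Its Kuperberg Invariant}\label{sec:diagram}

Fix a special diagram of an even link $L$ with $g\geq1$ components, drawn in $\R^2\cup\{\infty\}\subset\Sph^3$. Let $P_i^-$ and $P_i^+$ be the disks of radius $2\varepsilon$ about the left and right ends of $I_i$. We choose $\varepsilon$ so small that each of them meets the diagram only in a horizontal diameter.

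\medskip\noindent\textbf{The surface.} Remove the concentric disks of radius $\varepsilon$, whose boundaries we call feet. Join the two feet of $I_i$ by an unknotted tube running just below $I_i$. The longitudinal lines of the tube join points of the feet which correspond under the reflection $x\mapsto1-x$. The resulting surface $\Sigma$ splits $\Sph^3$ into a lower handlebody $V_\alpha$ and an upper handlebody $V_\gamma$. The latter consists of the upper half space and the solid tubes. We use three families of circles.
\begin{itemize}
\item $\alpha_i$ is the part of $I_i$ between the feet, closed up along the top line of the tube.
\item $\beta_i$ is the part of $B_i$ outside the feet, closed up along the bottom line of the tube.
\item $\gamma_i$ is a circle in $P_i^+$ around the right foot.
\end{itemize}
Then $(\Sigma,\alpha,\gamma)$ is a Heegaard diagram of $\Sph^3$. The curves $\beta_i$, framed by $\Sigma$, form the link $L$. The points of $\alpha_i\cap\beta_j$ are the crossings of $B_j$ over $I_i$.

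The circle $\beta_i$ meets $\gamma_i$ once and misses the other $\gamma_j$. So a thin neighborhood $\Sigma_i$ of $\beta_i\cup\gamma_i$ is a one-holed torus, and $\partial\Sigma_i$ bounds a disk $E_i$ in $V_\gamma$. This disk cuts off a solid torus $U_i$ with meridian $\gamma_i$ and longitude $\beta_i$. What remains of $V_\gamma$ is a ball $V_0$. Surgery on $L$ replaces each $U_i$ by a solid torus $U_i'$ with meridian $\beta_i$, and turns $V_\gamma$ into the handlebody $V_\beta=V_0\cup\bigcup_iU_i'$. Hence $(\Sigma,\alpha,\beta)$ is a Heegaard diagram of $X_L$.

\medskip\noindent\textbf{The vector fields.} Let $\lambda:[\varepsilon,2\varepsilon]\to[0,1]$ be smooth, equal to $0$ near $\varepsilon$ and to $1$ near $2\varepsilon$, with $\lambda'>0$ wherever $0<\lambda<1$. Writing $z$ for the position vector from the center of $P_i^\pm$, set
\[
b_1=\lambda(|z|)\,\partial_x\pm\bigl(1-\lambda(|z|)\bigr)\frac z{|z|}\qquad\text{on }P_i^\pm .
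\]
On the rest of the plane let $b_1=\partial_x$. On each tube let $b_1$ follow the longitudinal lines from left to right.

Apart from $\infty$, the zeros of $b_1$ are saddles $a_i^l\in P_i^-$ and $a_i^u\in P_i^+$, both on $I_i$. The outgoing directions are horizontal at $a_i^l$ and vertical at $a_i^u$. In $P_i^+$ the vertical component of $b_1$ points away from the horizontal axis, and in $P_i^-$ it points towards the axis.

Let $\psi=\arg b_1$, fix a generic $\phi_0\in(\half,1)$, and put
\[
\phi=\phi_0+\psi\ \text{ on }P_i^-,\qquad \phi=\phi_0-\psi\ \text{ on }P_i^+,\qquad \phi=\phi_0\ \text{ on the rest of the plane.}
\]
At corresponding points of the two feet the values of $\psi$ are opposite. So $\phi$ extends over the tubes, constant on longitudinal lines.

\medskip\noindent\textbf{The base points.} We isotope the circles near the tubes, in the same way for all $i$ and $L$, so that $a_i^l$ is the base point of $\alpha_i$ and $a_i^u$ is the base point of both $\beta_i$ and $\gamma_i$.

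The circle $\alpha_i$ leaves $a_i^l$ to the right and makes a small detour below $a_i^u$. Otherwise it is unchanged.

The circle $\beta_i$ leaves $a_i^u$ along the upper outgoing separatrix until it exits $P_i^+$. It then follows $B_i$, slightly bent at its two ends to match heights. Next it follows a flow line of $b_1$ through the upper half of $P_i^-$, the tube, and the upper half of $P_i^+$. We choose this flow line to pass very close to $a_i^u$. Just to the right of $a_i^u$, the circle dips below the axis and returns to $a_i^u$ vertically from below. The dip stays above the detour of $\alpha_i$.

The circle $\gamma_i$ leaves $a_i^u$ downward and goes counterclockwise around the right foot. It stays between the two outgoing separatrices and encloses the last part of $\beta_i$.

These isotopies create no new points of $\alpha\cap\beta$, and $\beta_i\cap\gamma_i=\{a_i^u\}$.

\begin{lemma}\label{lem:adm}
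We have
\[
\theta_{\alpha_i}=\phi_{\alpha_i}=\half,\qquad\theta_{\beta_i}=-\phi_{\beta_i}=\half,\qquad\theta_{\gamma_i}=-\phi_{\gamma_i}=\half .
\]
Thus $(b_1,\phi)$ is admissible for both $(\Sigma,\alpha,\beta)$ and $(\Sigma,\alpha,\gamma)$. Normalize the lift $\vartheta$ on $K_j$ to vanish on $I_j$. Then at each $p\in\alpha_i\cap\beta_j$,
\[
\theta_{\alpha_i}(p)=0,\qquad\theta_{\beta_j}(p)=\vartheta_{\rm over}(p),\qquad\phi(p)=0 .
\]
\end{lemma}

\begin{proof}
Away from its detour, $\alpha_i$ is parallel or antiparallel to $b_1$ and $\phi$ is constant along it. On the detour the tangent has no net rotation, while $\psi$ goes from $0$ to $-\half$. Hence $\theta_{\alpha_i}=\phi_{\alpha_i}=\half$.

Along $\gamma_i$ the tangent turns by $1$ and $\psi$ goes from $-\frac14$ to $\frac14$. Hence $\theta_{\gamma_i}=\half$ and $\phi_{\gamma_i}=-\half$.

For $\beta_i$, the separatrix and the flow line contribute nothing to $\theta_{\beta_i}$, and $B_i$ contributes the winding number $1$. At the start of the dip the tangent equals $b_1$, at an angle close to $\half$. At its end the tangent has angle $\frac14$ and $\psi=\frac34$. So the dip contributes $-\half$, and $\theta_{\beta_i}=\half$.

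To compute $\phi_{\beta_i}$, let $t\in(0,\half)$ be the polar angle at which $\beta_i$ enters the left foot. The angle $\psi$ goes from $\frac14$ to $0$ on the separatrix, from $0$ to $t-\half$ in $P_i^-$, and from $\half-t$ to $\frac34$ on the final part in $P_i^+$. Therefore
\[
\phi_{\beta_i}=\tfrac14+(t-\half)-(\tfrac14+t)=-\half .
\]

All crossings lie in the region where $b_1=\partial_x$. From its base point to a crossing, $\alpha_i$ follows $b_1$. The circle $\beta_j$ follows $b_1$ until it leaves $P_j^+$ horizontally, and afterwards turns with $B_j$. This gives the values of $\theta_{\alpha_i}(p)$ and $\theta_{\beta_j}(p)$. On these arcs $\phi$ stays in $[\phi_0-\half,\phi_0]\subset(0,1)$, so no twist front is crossed.
\end{proof}

For $m\in\Z$ we modify the diagram $(\Sigma,\alpha,\beta)$ by a spiral. Take a small annulus centered at $a_1^l$ which meets no circle except $\alpha_1$. Rotate $b_1$ through $m$ full clockwise turns as the annulus is crossed outward, and leave $\phi$ unchanged. Since $\alpha_1$ crosses the annulus once in each direction, the diagram remains admissible. The only change in Lemma \ref{lem:adm} is that now $\theta_{\alpha_1}(p)=m$ at all crossings on $\alpha_1$. Let $b(L,m)$ be the framing of $X_L$ carried by this diagram.

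The following computation is that of \cite[\S4.3]{CC}. With all winding numbers equal to $1$, it uses no ribbon element.

\begin{proposition}\label{prop:compute}
For every finite dimensional Hopf algebra $H$,
\[
\Kup(X_L,b(L,m);H)=q^m\br L_{D(H)}.
\]
\end{proposition}

\begin{proof}
Suppose first that $m=0$. Place the base point of $K_i$ at the left end of $I_i$. By Lemma \ref{lem:adm} and \eqref{eq:k}, $k(p)=\theta(p)$ at every crossing. So in \eqref{eq:bracket} the crossing $p$ contributes $S^{\theta(p)}(x_l)\in H$ on the over-strand and $f^l\in H^*$ on the under-strand, summed over $l$.

Along $K_i$ all undercrossings precede all overcrossings. Hence $y_i=F_iz_i$, where $F_i\in H^*$ is the product of the elements on $I_i$ and $z_i\in H$ is the product of those on $B_i$. By \eqref{eq:muD},
\[
\mu^D(y_i)=F_i(e_L)\,\mu_R(z_i).
\]
The scalar $F_i(e_L)$ is obtained by evaluating the functionals on $I_i$, in order, on the tensor factors of $\Delta_i(e_L)$. Summing over the dual bases therefore replaces each $x_l$ by the corresponding factor of $\Delta_i(e_L)$. The result is \eqref{eq:kup} with $e_{1/2}=e_L$ on each lower circle, $\mu_{-1/2}=\mu_R$ on each upper circle, and $\phi(p)=0$.

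For general $m$, every output of $\Delta_1(e_L)$ receives an extra $S^{2m}$. Since $S^2$ is a coalgebra map and $S^2(e_L)=qe_L$, this multiplies the value by $q^m$.
\end{proof}

\subsection{Identifying the Framing}\label{sec:identify}

\begin{lemma}\label{lem:local}
The framing $b(L,m)$ induces the spin structure $s_L$. There are integers $c$ and $c'$, independent of the special diagram and of $m$, such that
\[
h(b(L,m))=h_0-3\sigma(L)+c\,|L|+c'm .
\]
\end{lemma}

\begin{proof}
Write $b=b(L,0)$, and let $b'$ be the framing of $\Sph^3$ carried by $(\Sigma,\alpha,\gamma)$ with the same $b_1$ and $\phi$. We compare $b_\emptyset$ with $b'$, then $b'$ with $b$, and then $b(L,m)$ with $b(L,m+1)$.

\smallskip\emph{Step 1.} Choose $g$ disjoint boxes in $\R^3$, translates of one another, so that the $i$-th box contains $I_i$, the disks $P_i^\pm$ and the tube. Outside the boxes, $(\Sigma,\alpha,\gamma,b_1,\phi)$ is the diagram of genus zero. Inside the boxes it consists of $g$ copies of one model, which does not depend on $L$.

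Choose the fields $\xi$ to agree outside the boxes with those for genus zero, and to be the same in each box. The flow lines which end at $a_i^l$ and $a_i^u$ then lie in the $i$-th box. By (E1) and (E2), $b'$ is obtained from $b_\emptyset$ by making the same change in each of $g$ disjoint balls. Thus
\[
p_1(B^4,b')=h(b')=h_0+c_1g
\]
for a constant $c_1$.

\smallskip\emph{Step 2.} The framings $b$ and $b'$ agree on $V_\alpha$, since they are extended from the same data. On $V_\gamma$ and $V_\beta$ choose fields $\xi$ which coincide on the ball $V_0$ and have their source there. We let them enter $U_i$, respectively $U_i'$, through $E_i$ and have one saddle in each of these solid tori. The flow line to $\infty$ lies in $V_0$, and the flow line to $a_i^u$ lies in $U_i$, respectively $U_i'$.

By (E1) we can use the same $b_1$ on $V_0$ for both framings. By (E2) and the admissibility of both $\beta_i$ and $\gamma_i$, we can also use the same $b_2$. Hence $b=b'$ on
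\[
Y=V_\alpha\cup V_0=\Sph^3\setminus\textstyle\bigcup_i\operatorname{int}U_i=X_L\setminus\bigcup_i\operatorname{int}U_i' .
\]
On $Y$, the spin structure of $b$ is therefore the restriction of the spin structure of $\Sph^3$. The same is true of $s_L$. Since $H^1(U_i',\partial U_i';\Z/2)=0$, a spin structure on $X_L$ is determined by its restriction to $Y$. So $b$ induces $s_L$.

By (E1) and (E2) again, the pair of framed solid tori $(U_i,b')$ and $(U_i',b)$, with their common boundary, is determined up to homotopy by
\[
(\Sigma_i,\ \beta_i,\ \gamma_i,\ b_1|_{\Sigma_i},\ \phi|_{\Sigma_i}).
\]
Up to orientation preserving diffeomorphism and homotopy, these data are the same for all $i$ and all $L$. Indeed, $\Sigma_i$ is the union of a fixed piece near the tube and a strip along $B_i$. On the strip $\phi$ is constant, and $b_1$ makes exactly one clockwise turn relative to the tangent of $B_i$, because the winding number is $1$.

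Now $W_L$ is the union of $B^4$, a collar $\Sph^3\times[0,1]$, and $2$-handles attached along the solid tori $U_i\times\{1\}$. Over $Y\times[0,1]$ the tangent bundle is trivialized by the collar direction and the framing $b=b'$. Relative Pontrjagin numbers are additive, and the $g$ pieces formed by $U_i\times[0,1]$ and its handle all contribute the same integer $c_2$. Hence
\[
p_1(W_L,b)=p_1(B^4,b')+c_2g=h_0+(c_1+c_2)g .
\]
This proves the lemma for $m=0$, with $c=c_1+c_2$.

\smallskip\emph{Step 3.} Up to homotopy, the diagram for $m+1$ is obtained from the diagram for $m$ by inserting one more turn in a smaller annulus about $a_1^l$, where the field is still the standard saddle. On this annulus $b_1$ is tangent to $\Sigma$, so it is not opposite to $\xi$. By (E1) and (E2), the framing has to be changed only in a small ball about $a_1^l$, and the change does not depend on $L$ or $m$. It preserves the spin structure and adds a constant $c'$ to the defect.
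\end{proof}

\begin{lemma}\label{lem:constants}
The constants are $c=-2$ and $c'=4$.
\end{lemma}

\begin{proof}
Consider the triples $t=(|L|,\sigma(L),m)$, where $m\in\Z$ and $L$ is a nonempty link with a special diagram and $X_L=\Sph^3$. They are closed under addition, by split union. The Hopf link gives all triples $(2,0,m)$. Lemma \ref{lem:special}, applied to the Kummer link, gives all triples $(g_0,-16,m)$ for some $g_0$. Hence the differences of such triples form a subgroup of finite index in $\Z^3$. Define linear forms
\[
\ell(t)=c\,t_1-3t_2+c't_3,\qquad \ell'(t)=-2t_1-3t_2+4t_3 .
\]
Lemma \ref{lem:local} says that $h(b(L,m))=h_0+\ell(t)$.

Let $H$ be the Taft algebra of dimension $n^2$, with $n$ odd. Since $\HKR(\Sph^3;D(H))=1$, Proposition \ref{prop:compute} and \eqref{eq:hkrD} give
\[
\Kup(\Sph^3,b(L,m);H)=\tau^{\ell'(t)} .
\]
Suppose that two triples satisfy $\ell(t)=\ell(t')$. The corresponding framings of $\Sph^3$ have the same defect, so they are homotopic. By Theorem \ref{thm:kup}, $\tau^{\ell'(t-t')}=1$. The order of $\tau$ is at least $n$, and $n$ can be arbitrarily large, so $\ell'(t-t')=0$.

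It follows that $\ker\ell\subset\ker\ell'$ in $\mathbb Q^3$, so $\ell'$ is a multiple of $\ell$. The coefficients of $t_2$ agree, and therefore $\ell=\ell'$.
\end{proof}

The constants $c$ and $c'$ are topological. Although we found them using complex Taft algebras, they may now be used for any Hopf algebra over any field.

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A handle slide changes neither $N(L,b)$ nor $\br L_{D(H)}$. Adding a split Hopf link increases $N(L,b)$ by one and, by \eqref{eq:hopf}, multiplies $\br L_{D(H)}$ by $q^{-1}$. By Lemma \ref{lem:special} we may therefore assume that $L$ is nonempty and has a special diagram.

By Lemmas \ref{lem:local} and \ref{lem:constants}, the framings $b(L,m)$ induce the same spin structure as $b$, and
\[
h(b(L,m))=h_0-3\sigma(L)-2|L|+4m .
\]
By Section \ref{sec:fr} they exhaust the framings with this spin structure. So $b=b(L,m)$ for some integer $m$, and comparison with \eqref{eq:N} shows that $m=N(L,b)$. Proposition \ref{prop:compute} now gives \eqref{eq:main}.
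\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $L$ as in Theorem \ref{thm:A}. Since $q=\tau^4$, equations \eqref{eq:N}, \eqref{eq:main} and \eqref{eq:hkrD} give
\[
\Kup(X,b;H)=\tau^{h(b)-h_0}\,\tau^{3\sigma(L)+2|L|}\br L_{D(H)}=\tau^{h(b)-h_0}\HKR(X;D(H)).
\]
The second equality of the theorem follows from the last sentence of Section \ref{sec:hkr}.
\end{proof}

\begin{remark}
Sawin's invariant is normalized to be unchanged by adding a Hopf link. For the double, and up to conventions, it is thus $q^{|L|/2}\br L_{D(H)}$. Theorem \ref{thm:A} says that Kuperberg's invariant is obtained from it by the framing correction $q^{(p_1(W_L,b)-h_0)/4}$, where both powers are taken with the same square root of $q$.
\end{remark}

\section{Main Results II}\label{sec:main2}

The evaluation $\br L_{A,\mu}$ depends only on the braided category $\Rep A$ and on the scale of $\mu$. Theorems \ref{thm:C} and \ref{thm:D} follow from Theorem \ref{thm:A} once this scale is under control. All equivalences below are $\Bbbk$-linear.

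\subsection{Braided Equivalences}

The center of $A$ is the algebra of natural endomorphisms of the identity functor of $\Rep A$. A central element is an integral exactly when its image on every module is a trivial module. So a tensor equivalence between the representation categories of unimodular Hopf algebras carries integrals to integrals.

The next lemma is a form of the categorical invariance of the Hennings invariant. See \cite{CK} for twists of ribbon Hopf algebras.

\begin{lemma}\label{lem:braided}
Let $A$ and $A'$ be unimodular quasitriangular Hopf algebras, with nonzero right integrals $\mu\in A^*$ and $\mu'\in A'^*$. Let $\Phi:\Rep A\to\Rep A'$ be a braided tensor equivalence which carries the nonzero integral $\Lambda\in A$ to $\Lambda'\in A'$. Then for every even link $L$,
\[
\br L_{A',\mu'}=\kappa^{|L|}\br L_{A,\mu},\qquad\text{where }\kappa=\mu'(\Lambda')/\mu(\Lambda).
\]
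\end{lemma}

\begin{proof}
Suppose first that $A$ and $A'$ are ribbon and that $\Phi$ preserves the twist. We use the following description of $\br L_{A,\mu}$ \cite{Lyu,Ker,Vir}. The coend $\int^VV^*\otimes V$ of $\Rep A$ is a Hopf algebra in $\Rep A$ with underlying space $A^*$, and its integrals are the right integrals of $A^*$. The scalar $\br L_{A,\mu}$ is Lyubashenko's evaluation of $L$ with each component colored by $\mu$, which is built from the ribbon structure, the coend and $\mu$ alone.

Thus $\Phi$ carries $\mu$ to a right integral $\mu''$ of $A'^*$ with $\br L_{A',\mu''}=\br L_{A,\mu}$. Evaluation at $\Lambda$ is the morphism from the coend to the unit object induced by the natural endomorphism $\Lambda$. Hence $\mu''(\Lambda')=\mu(\Lambda)$. So $\mu'=\kappa\mu''$, and the formula follows.

In general, an $\widetilde A$-module is an $A$-module together with an $A$-linear square root of the action of $uS(u)$. This action, and the formula for $\Delta(v)$, are expressed through the braiding and duality of $\Rep A$. So $\Phi$ lifts to a ribbon equivalence $\Rep\widetilde A\to\Rep\widetilde{A'}$, which carries $\Lambda(1+v^{-1})$ to $\Lambda'(1+v'^{-1})$. Since $\widetilde\mu(\Lambda(1+v^{-1}))=\mu(\Lambda)$, and likewise for $A'$, the ribbon case applies with the same $\kappa$.
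\end{proof}

\subsection{Gauge Invariance}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We write $q_H$ and $q_K$ for the two roots of unity, and begin with the second statement. Given a braided equivalence, Lemma \ref{lem:braided} provides $\kappa$ with $\br L_{D(K)}=\kappa^{|L|}\br L_{D(H)}$. For the Hopf link, \eqref{eq:hopf} gives
\begin{equation}\label{eq:kappa}
\kappa^2=q_H/q_K .
\end{equation}
Substituting into Theorem \ref{thm:A} yields
\[
\Kup(X,b;K)=\kappa^{|L|-2N(L,b)}\,\Kup(X,b;H).
\]
Apply this to $(\Sph^3,b_\emptyset)$, where both invariants equal $1$, with $L$ the Kummer link. Then $|L|=22$ and $N(L,b_\emptyset)=\frac14(-48+44)=-1$, so $\kappa^{24}=1$.

Now let $K$ be gauge equivalent to $H$. Then $K$ is isomorphic to a Drinfeld twist $H^F$, which is the algebra $H$ with the same counit and the coproduct $F\Delta(\cdot)F^{-1}$ (see \cite[\S2]{CNW}). Write $F=F^1\otimes F^2$ and $F^{-1}=\bar F^1\otimes\bar F^2$, with sums suppressed. Both are normalized so that applying $\epsilon$ to either factor gives $1$.

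The category $\Rep D(H)$ is the center of $\Rep H$, with half-braidings given by $R\in H\otimes D(H)$. The equivalence $\Rep H\simeq\Rep H^F$ induces a braided equivalence of centers, which replaces $R$ by $F_{21}RF^{-1}$. This equivalence is restriction along the algebra isomorphism
\[
j:D(H^F)\to D(H),\qquad j(x)=x,\qquad j(f)=(f\otimes\id)(F_{21}RF^{-1});
\]
compare \cite{MO}. We claim that $j(\Lambda_{H^F})=\Lambda_H$.

The element $e_R$ and the character $\chi$ are the same for $H$ and $H^F$. Let $\mu_L^F$ be the left integral of $(H^F)^*$ with $\mu_L^F(e_R)=1$, and put $z=\bar F^1\chi(\bar F^2)$, so that $\epsilon(z)=1$. Using $\bar F^2e_R=\chi(\bar F^2)e_R$ we find
\[
j(\Lambda_{H^F})=\sum_l\mu_L^F(F^2x_l\bar F^1)\,F^1f^l\bar F^2e_R=F^1\,\mu_L^F(F^2\,?\,z)\,e_R .
\]
This is an integral of $D(H)$, so it is a multiple of $\Lambda_H$. Both elements lie in the left ideal $D(H)e_R=H^*e_R$. On this ideal define a linear form by $\mathrm{ev}(fe_R)=f(e_R)$. By \eqref{eq:comm}, for $x\in H$,
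\[
\mathrm{ev}(xfe_R)=f\bigl(S^{-1}(x_{(3)})e_Rx_{(1)}\bigr)\chi(x_{(2)})=\epsilon(x)\,\mathrm{ev}(fe_R).
\]
Therefore
\[
\mathrm{ev}\bigl(j(\Lambda_{H^F})\bigr)=\epsilon(F^1)\,\mu_L^F(F^2e_Rz)=\mu_L^F(e_R)=1=\mathrm{ev}(\Lambda_H),
\]
which proves the claim.

By Lemma \ref{lem:braided} and the formula $\mu^D(\Lambda_H)=q_H^{-1}$, the constant of this equivalence is $\kappa=q_H/q_K$. Together with \eqref{eq:kappa} this gives $\kappa^2=\kappa$, so $\kappa=1$.
\end{proof}

\subsection{Factorizable Hopf Algebras}\label{sec:fact}

Let $(H,R)$ be factorizable. Then $H$ is unimodular and $q=1$. Write $e=e_R$, $\mu=\mu_R$ and $\zeta=(\mu\otimes\mu)(R_{21}R)$, and let $\overline L$ denote the mirror image of $L$.

\begin{theorem}\label{thm:fact}
The scalar $\zeta$ is nonzero, and for all $(X,b)$ and $L$ as in Theorem \ref{thm:A},
\[
\Kup(X,b;H)=\zeta^{-|L|}\,\br L_{H,\mu}\,\br{\overline L}_{H,\mu}.
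\]
\end{theorem}

\begin{proof}
Put $\bar R=R_{21}^{-1}=\sum t_j\otimes S(s_j)$, and let $A=(H,R)\otimes(H,\bar R)$. Since $H$ is factorizable, the functor $V\boxtimes W\mapsto V\otimes W$ is a braided equivalence $\Rep A\to\Rep D(H)$ (see \cite{Sch}). It is restriction along the algebra isomorphism
\[
\pi:D(H)\to H\otimes H,\qquad\pi(x)=\Delta(x),\qquad\pi(f)=(f\otimes\id\otimes\id)(\bar R_{13}R_{12}).
\]
By the second identity in \eqref{eq:unimod},
\[
\pi(\Lambda_H)=\sum\mu_L(t_js_i)\,t_ie_{(1)}\otimes S(s_j)e_{(2)}=\sum\mu_L(t_js_i)\,e_{(1)}\otimes S(s_j)S^{-1}(t_i)e_{(2)} .
\]
Apply $\mu\otimes\mu$, using $\mu(e_{(1)})e_{(2)}=1$ and $\mu_L=\mu\circ S$. Then use $(S\otimes S)R=R$ and the first identity in \eqref{eq:unimod}. This gives
\begin{align*}
(\mu\otimes\mu)(\pi(\Lambda_H))&=\sum\mu\bigl(S(s_i)S(t_j)\bigr)\,\mu\bigl(S(s_j)S^{-1}(t_i)\bigr)\\
&=\sum\mu\bigl(S^2(s_i)t_j\bigr)\,\mu(s_jt_i)=\sum\mu(t_js_i)\,\mu(s_jt_i)=\zeta .
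\end{align*}
As $\pi(\Lambda_H)$ is a nonzero integral, $\zeta\neq0$. Since $\mu^D(\Lambda_H)=1$, Lemma \ref{lem:braided} gives
\[
\br L_{D(H)}=\zeta^{-|L|}\,\br L_{(H,R),\mu}\,\br L_{(H,\bar R),\mu}.
\]
Switching a crossing replaces $k(p)$ by $1-k(p)$ and exchanges the roles of the two strands. By $(S\otimes S)R=R$, this has the same effect as replacing $R$ by $\bar R$. Hence $\br L_{(H,\bar R),\mu}=\br{\overline L}_{(H,R),\mu}$, and Theorem \ref{thm:A} with $q=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $H$ also be ribbon. The Hopf link presents $\Sph^3$ and has signature zero, so \eqref{eq:hopf} gives $\zeta=\mu(v)\mu(v^{-1})$. The split union of $L$ and $\overline L$ presents $X\#\overline X$. It has $2|L|$ components and signature zero. Therefore
\[
\HKR(X\#\overline X;H)=\zeta^{-|L|}\,\br L_{H,\mu}\,\br{\overline L}_{H,\mu},
\]
which equals $\Kup(X,b;H)$ by Theorem \ref{thm:fact}.
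\end{proof}

\end{document}
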